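\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\snd}{sec}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal Sketches for Random Utility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many bits are needed to record, up to a small error, the choice probabilities of a random utility model on $n$ alternatives? The answer has been known to lie between the orders $n^{2}$ and $n^{2}\log n$. We show that the first is correct. Every random utility model has a sketch of $O(n^{2}/\eps^{2})$ bits that gives the distribution of choices from every menu within total variation distance $\eps$. For menus of at most $k$ alternatives, $O(nk\log (en/k)/\eps^{2})$ bits suffice. These bounds are optimal up to a constant factor, for every $k\geq 2$ and all $\eps$ from $n^{-1/2}$ (from $n^{-1/3}$ if $k=2$) up to a small constant. The main step is a compression theorem: once a dictionary of $O(n)$ menus has been chosen for a population, each individual ranking can be replaced by $O(n)$ bits in such a way that, in every menu, the choices of almost all individuals can be recovered. The dictionary is obtained from undominated committees in a sequence of auxiliary elections.
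\end{abstract}

\maketitle

\section{Introduction}

Random utility is the standard description of the choices of a heterogeneous population. It is used in demand estimation, revenue management, the study of elections and the design of recommendation systems. Each individual ranks a finite set $X$ of $n$ alternatives, and takes the highest ranked alternative from whichever menu is offered. A random utility model is thus a probability distribution $\mu$ on the rankings of $X$, and its prediction for a menu $T$ is the distribution $\mu _{T}$ of the chosen alternative \cite{BM}. There are $n2^{n-1}$ such choice probabilities in all, so anyone who wishes to store or transmit a model will have to settle for an approximation. This raises a basic question. How many bits does it take to specify every $\mu _{T}$ up to a given error? A bit string that does this is called a \textit{sketch} of $\mu$.

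The question was taken up by Chierichetti, Kumar and Tomkins \cite{CKT}. They showed that a sample of $O(n/\eps^{2})$ rankings from $\mu$ reproduces every $\mu _{T}$ within total variation distance $\eps$. Listing the sample takes $O(n^{2}\log n/\eps^{2})$ bits. They also proved that $\Omega (n^{2})$ bits are necessary when $\eps$ is a small constant. Recently, Chierichetti, Giacchini, Kumar, Panconesi, Tani and Tomkins \cite[Section 7]{CGKPTT} used a theorem of Liberty, Mitzenmacher, Thaler and Ullman \cite{LMTU} to obtain the lower bound $\Omega (n^{2}/\eps^{2})$ for $\eps$ between $n^{-1/2}$ and a small constant, even if only the probabilities of single alternatives are asked for. To our knowledge these are the best bounds available, and they leave a gap of a factor $\log n$.\footnote{The bound of \cite{CGKPTT} is tight for the simpler problem of recording the choice probabilities of one fixed alternative. There it is enough to know, for each sampled individual, the set of alternatives ranked above that one, and this takes only $n$ bits.}

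Two simple examples indicate why this factor is not easy to remove.

\begin{example}
Suppose each alternative is ranked first with probability $1/n$. A model supported on $m$ rankings chooses at most $m$ different alternatives from the menu $X$, so its error there is at least $1-m/n$. Hence no list of $o(n)$ rankings is accurate. Suppose instead that all individuals have the same ranking. Then the binary menus reveal this ranking, so any sketch with error below $1/2$ needs $\log n!$ bits. We can thus neither shorten the list nor use a shorter code for rankings that is fixed in advance. $\Vert$
\end{example}

\begin{example}
One may try to round each ranking, by recording only which of a bounded number of consecutive tiers each alternative belongs to. Suppose, however, that $X$ is split into pairs, and that all individuals rank the pairs in the same way, disagreeing only within pairs. Almost every pair then lies inside one tier, and the choice from that pair is lost for \textit{every} individual. Yet this model is cheap to describe. We can record the ordered list of pairs once, and then spend $n/2$ bits on each individual. $\Vert$
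\end{example}

The second example suggests what to look for. Fine distinctions matter only when they matter to many individuals in the same menu, and in that case the cost of naming the menu can be shared. We show that such sharing is always possible. For every population there is a \textit{dictionary} of $O(n/\delta )$ menus, relative to which each ranking has a code of $O(n\log (2/\delta ))$ bits. For each menu, the codes give the correct choice for all but a $\delta$ fraction of the population. It follows that
\begin{equation*}
O(n^{2}/\eps^{2})
\end{equation*}
bits suffice for all menus, which closes the gap. More generally, any $q$ prescribed choice probabilities can be sketched with $O(n\log (2q)/\eps^{2})$ bits. Sampling gives the same expression with $n\log n$ in place of $n$.

The difficulty is that the dictionary has to serve every one of exponentially many menus, and not merely a typical one. We overcome it by holding an election in which the menus are the candidates and each individual acts as $n$ voters. A theorem of Jiang, Munagala and Wang \cite{JMW} supplies a small committee of menus that no other menu improves upon for many voters. An individual's choices from these menus then allow us to discard half of the alternatives, and we repeat the construction on the remaining half.

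Section 2 fixes the terminology and recalls the result on committees. Section 3 contains the compression theorem. In Section 4 we derive the upper bound on the size of a sketch, and prove a matching lower bound for every bound $k$ on the size of the menus. Section 5 treats binary menus, where the results determine the metric entropy of the linear ordering polytope. We close with some open questions.

\section{Preliminaries}

\subsection{Rankings and Menus}

Throughout, $X$ is a set of $n\geq 2$ alternatives with a fixed enumeration, and $\log$ is to base $2$. Constants implied by $O$, $\Omega$ and $\Theta$ are absolute. A \textit{menu} is a nonempty subset of $X$. A \textit{ranking} $r$ is a linear order on $X$; we write $x\succ _{r}y$ when $x$ is ranked above $y$, and $x\succeq _{r}y$ when $x\succ _{r}y$ or $x=y$. The highest element of a menu $S$ is denoted by $\tp_{r}(S)$ and, if $|S|\geq 2$, the second highest by $\snd_{r}(S)$. We omit the subscript when $r$ is clear.

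\subsection{Random Utility Models and Their Sketches}

A \textit{random utility model} is a probability distribution $\mu$ on the rankings. A \textit{question} is a pair $(T,A)$, where $T$ is a menu and $A\subseteq T$. Its answer is
\begin{equation*}
\mu _{T}(A):=\mu \{r:\tp_{r}(T)\in A\}.
\end{equation*}
Let $\Q$ be a nonempty set of questions. An \textit{$\eps$-sketch for $\Q$ with $b$ bits} consists of a map $\varphi$ from random utility models to $\{0,1\}^{b}$ and a map $\psi :\{0,1\}^{b}\times \Q\rightarrow \mathbb{R}$ such that
\begin{equation*}
|\psi (\varphi (\mu ),(T,A))-\mu _{T}(A)|\leq \eps\qquad \text{for every }\mu \text{ and every }(T,A)\in \Q.
\end{equation*}
We write $\beta (\Q,\eps)$ for the least possible $b$.

For $2\leq k\leq n$, let $\Q_{k}$ be the set of all questions $(T,A)$ with $|T|\leq k$, and let $\Q_{k}^{\ast }$ consist of those among them with $|A|=1$. These correspond to measuring the error in total variation and in the $\ell _{\infty }$ norm, respectively. Clearly $\beta (\Q_{k}^{\ast },\eps)\leq \beta (\Q_{k},\eps)$.

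A sketch can be made to return a genuine model at the price of doubling $\eps$. For each string in the range of $\varphi$, fix one model that is mapped to it. In the case of $\Q_{k}$, this model is within total variation distance $2\eps$ of $\mu$ on every menu of size at most $k$.

\subsection{Undominated Committees}

Consider an election with a nonempty finite set $\mathcal{C}$ of candidates and a finite set $V$ of voters. Each voter $v$ has a weight $\omega (v)\geq 0$ and a utility function $u_{v}:\mathcal{C}\rightarrow \mathbb{R}$. For a nonempty $K\subseteq \mathcal{C}$, put $u_{v}(K):=\max_{a\in K}u_{v}(a)$. We say that $v$ \textit{prefers $a$ to $K$} if $u_{v}(a)>u_{v}(K)$.

The following fact is due, apart from the constant, to Jiang, Munagala and Wang \cite{JMW}, who obtained it by rounding the stable lotteries of \cite{CJMW}. Better constants are known; see, for instance, \cite{CLRVW}. We reproduce their argument because we need weights and ties.

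\begin{lemma}\label{committee}
Suppose that $\omega (V)\leq W$ and $0<\delta \leq W$. There is a nonempty $K\subseteq \mathcal{C}$ with $|K|\leq 28W/\delta$ such that, for every $a\in \mathcal{C}$, the voters who prefer $a$ to $K$ have total weight at most $\delta$.
\end{lemma}

\begin{proof}
We first prove the following claim. For every $U\subseteq V$ and every integer $j\geq 1$, there are a nonempty set $K$ of at most $j$ candidates and a set $U^{\prime }\subseteq U$ with $\omega (U^{\prime })\geq \omega (U)/2$ such that, for every $a$, the voters in $U^{\prime }$ who prefer $a$ to $K$ have weight at most $2\omega (U)/(j+1)$.

Consider the zero-sum game in which one player picks a nonempty set $K$ of at most $j$ candidates, the other picks a candidate $a$, and the first pays the weight of the voters in $U$ who prefer $a$ to $K$. Against any lottery over $a$, the first player can draw $j$ candidates independently from the same lottery. By symmetry, each voter then prefers $a$ to $K$ with probability at most $1/(j+1)$. By the minimax theorem, there is therefore a random set $\mathbf{K}$ of at most $j$ candidates such that
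\begin{equation}
\sum_{v\in U}\omega (v)\Pr [u_{v}(a)>u_{v}(\mathbf{K})]\leq \frac{\omega (U)}{j+1}\qquad \text{for every }a.  \label{lottery}
\end{equation}
Let $\theta _{v}$ be a median of $u_{v}(\mathbf{K})$. As $\Pr [u_{v}(\mathbf{K})\geq \theta _{v}]\geq 1/2$ for each $v$, there is a realization $K$ for which $U^{\prime }:=\{v\in U:u_{v}(K)\geq \theta _{v}\}$ has weight at least $\omega (U)/2$. If $v\in U^{\prime }$ prefers $a$ to $K$, then $u_{v}(a)>\theta _{v}$, so the probability in (\ref{lottery}) is at least $1/2$. The claim follows.

Now put $B:=8W/\delta$ and $V_{0}:=V$. For $i=0,1,\ldots$, as long as $2^{i/2}\leq B$, apply the claim to $V_{i}$ with $j=\lfloor 2^{-i/2}B\rfloor$. Call the resulting sets $K_{i}$ and $V_{i}^{\prime }$, and put $V_{i+1}:=V_{i}\setminus V_{i}^{\prime }$. Then $\omega (V_{i})\leq 2^{-i}W$. Since $\sum_{i\geq 0}2^{-i/2}<7/2$, the union $K$ of the $K_{i}$ has at most $7B/2=28W/\delta$ elements. For any $a$, the voters in $V_{i}^{\prime }$ who prefer $a$ to $K$ have weight at most $2\cdot 2^{-i/2}W/B$. The voters left at the end have weight at most $W/B^{2}\leq W/B$. The total is at most $8W/B=\delta$.
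\end{proof}

\section{Compressing the Rankings of a Population}

\subsection{The Compression Theorem}

Our main technical result says that a population of rankings can be encoded with $O(n)$ bits per individual, plus a shared part that is as long as the names of $O(n)$ menus.

\begin{theorem}\label{compression}
Let $\T$ be a nonempty family of menus, and let $0<\delta \leq 1$. There is a decoding map $\Gamma$ with the following property. For every random utility model $\mu$, there are a string $D$ of $O(n\delta ^{-1}\log (2|\T|))$ bits and, for each ranking $r$, a string $c(r)$ of $O(n\log (2/\delta ))$ bits, such that
\begin{equation*}
\mu \{r:\Gamma (D,c(r),T)\neq \tp_{r}(T)\}\leq \delta \qquad \text{for every }T\in \T.
\end{equation*}
\end{theorem}

We call $D$ the \textit{dictionary} and $c(r)$ the \textit{code} of $r$. The set of individuals on which $\Gamma$ errs is allowed to depend on $T$. The rest of this section is devoted to the proof. We first describe one step of the encoding of a single ranking, and then choose the dictionary.

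\subsection{Halving a Ranking}

In this subsection we fix a ranking, a set $Y\subseteq X$, and a list $S_{1},\ldots ,S_{N}$ of subsets of $Y$. Let $I:=\{i:|S_{i}|\geq 2\}$; the other members of the list play no role. The \textit{score} of $y\in Y$ is
\begin{equation*}
s(y):=|\{i\in I:\tp(S_{i})=y\}|.
\end{equation*}
The scores determine the choices from which they were computed.\footnote{This is the familiar fact that a vertex of a Minkowski sum of simplices decomposes uniquely into vertices of the summands; cf.\ \cite{Postnikov}.}

\begin{lemma}\label{scores}
Suppose that $y_{i}\in S_{i}$ for each $i\in I$, and that every $y\in Y$ occurs exactly $s(y)$ times among the $y_{i}$. Then $y_{i}=\tp(S_{i})$ for each $i\in I$.
\end{lemma}

\begin{proof}
Let $f:X\rightarrow \mathbb{R}$ represent the ranking. We have $f(y_{i})\leq f(\tp(S_{i}))$ for each $i\in I$, and the sums of the two sides over $I$ both equal $\sum_{y}s(y)f(y)$. So equality holds for each $i$.
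\end{proof}

In particular, the list and the scores determine the sets
\begin{equation*}
P(y):=\bigcup \{S_{i}\setminus \{y\}:i\in I\text{ and }\tp(S_{i})=y\},\qquad y\in Y.
\end{equation*}
Every element of $P(y)$ is ranked below $y$. If $P(y)\neq \varnothing$, we call $\pi (y):=\tp(P(y))$ the \textit{parent} of $y$. As $y\succ \pi (y)$, the parent relation makes $Y$ into a rooted forest. Split $Y$ into the vertices of even depth and those of odd depth, and let $L$ be the larger class (the even one in case of a tie). Then
\begin{equation}
|L|\geq |Y|/2,\qquad \text{and}\qquad \pi (y)\notin L\ \text{ whenever }y\in L\text{ and }P(y)\neq \varnothing .  \label{indep}
\end{equation}
We call the pair $(s,L)$ the \textit{report} of the ranking on $Y$ and the given list. The parents themselves are not reported, as naming them could take $\log n$ bits each.

We now eliminate the alternatives in $L$, much as in tree contraction \cite{MR}. Since the parent of $y$ is not available, the whole set $P(y)$ stands in for $y$. For $S\subseteq Y$, define its \textit{reduction}
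\begin{equation*}
S^{\circ }:=\Big(S\cup \bigcup_{y\in S\cap L}P(y)\Big)\setminus L.
\end{equation*}
For $z\in S^{\circ }$, let the \textit{lift} $\lambda _{S}(z)$ be the first $y\in S\cap L$, in the fixed enumeration of $X$, with $z\in P(y)$. If there is no such $y$, put $\lambda _{S}(z):=z$. Both $S^{\circ }$ and $\lambda _{S}$ can be computed from $S$, the list and the report.

Say that a set $S\subseteq Y$ with $|S|\geq 2$ is \textit{covered} if there is an $i\in I$ with
\begin{equation*}
\tp(S_{i})=\tp(S)\qquad \text{and}\qquad \snd(S_{i})\succeq \snd(S).
\end{equation*}
For such sets, the reduction loses nothing.

\begin{lemma}\label{lift}
If $S$ is covered, then $S^{\circ }\neq \varnothing$ and $\lambda _{S}(\tp(S^{\circ }))=\tp(S)$.
\end{lemma}

\begin{proof}
Put $x:=\tp(S)$. Suppose first that $x\notin L$. Then $x\in S^{\circ }$. Every element of $S^{\circ }$ is ranked weakly below some element of $S$, so $\tp(S^{\circ })=x$. No $y\in S$ has $x\in P(y)$, for this would give $y\succ x$. Hence $\lambda _{S}(x)=x$.

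Suppose next that $x\in L$. As $S$ is covered, $P(x)\neq \varnothing$ and $\pi (x)\succeq \snd(S)$. By (\ref{indep}), $\pi (x)\in S^{\circ }$. Every element of $S^{\circ }$ either lies in $P(x)$ or is ranked weakly below some element of $S\setminus \{x\}$. In both cases it is ranked weakly below $\pi (x)$, so $\tp(S^{\circ })=\pi (x)$. Now $\pi (x)\in P(x)$. Conversely, if $y\in S$ and $\pi (x)\in P(y)$, then $y\succ \pi (x)\succeq \snd(S)$, which forces $y=x$. Hence $\lambda _{S}(\pi (x))=x$.
\end{proof}

\begin{example}
Let $Y$ consist of $a\succ b\succ c\succ d\succ e\succ f$, and let the list be $\{a,b,e\}$, $\{b,d\}$, $\{c,d,f\}$, $\{d,e\}$. The parent of $a$ is $b$, the parent of both $b$ and $c$ is $d$, and the parent of $d$ is $e$. Thus $L=\{b,c,e,f\}$. The set $\{b,d,f\}$ is covered. It reduces to $\{d\}$, and $d$ lifts to $b$, which is the correct choice. The set $\{b,c\}$ also reduces to $\{d\}$, but it is not covered, and $d$ lies in both $P(b)$ and $P(c)$. Indeed, exchanging $b$ and $c$ in the ranking would leave the report unchanged. $\Vert$
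\end{example}

It remains to count the bits in a report. Suppose $|Y|\leq p$, where $p$ is a positive integer. A nonnegative integer $m$ has a self-delimiting binary code of length at most $1+2\log (1+m)$. The scores sum to at most $N$, and $L$ takes $|Y|$ bits. By concavity of the logarithm, the report can therefore be written with at most
\begin{equation}
2p+2p\log (1+N/p)  \label{length}
\end{equation}
bits.

\subsection{Choosing the Dictionary}

We are ready to prove Theorem \ref{compression}. Put $J:=\lfloor \log n\rfloor$, and let
\begin{equation*}
n_{j}:=\lfloor 2^{-j}n\rfloor \qquad \text{and}\qquad \delta _{j}:=2^{-j/2}\delta /4,\qquad j=0,\ldots ,J.
\end{equation*}
Note that $n_{J}=1$ and $\sum_{j}\delta _{j}<\delta$. We construct, by induction on $j$, a set $Y_{r}^{j}\subseteq X$ with $|Y_{r}^{j}|\leq n_{j}$ for each ranking $r$, together with a set $T_{r}^{j}\subseteq Y_{r}^{j}$ for each $T\in \T$. We start with $Y_{r}^{0}:=X$ and $T_{r}^{0}:=T$.

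Suppose these sets are given for some $j<J$, and consider the following election. The candidates are the menus in $\T$. The voters are the pairs $(r,y)$ with $y\in Y_{r}^{j}$, and the weight of $(r,y)$ is $\mu (r)$.\footnote{The voter $(r,y)$ is in charge of the menus from which $r$ chooses $y$. Sorting disagreements over menus by the alternative concerned is also how Nishimura and Ok \cite[Section 3.5]{NO} evaluate their top-difference distance between preferences.} The total weight is at most $n_{j}$. The utilities are
\begin{equation*}
u_{(r,y)}(T):=
\begin{cases}
|\{z\in X:\snd_{r}(T_{r}^{j})\succeq _{r}z\}|, & \text{if }|T_{r}^{j}|\geq 2\text{ and }\tp_{r}(T_{r}^{j})=y, \\
0, & \text{otherwise.}
\end{cases}
\end{equation*}
By Lemma \ref{committee}, there is a nonempty $\mathcal{K}_{j}\subseteq \T$ with
\begin{equation}
|\mathcal{K}_{j}|\leq 28n_{j}/\delta _{j}  \label{size}
\end{equation}
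such that no menu in $\T$ is preferred to $\mathcal{K}_{j}$ by voters of total weight more than $\delta _{j}$.

For each ranking $r$, we apply the construction of Section 3.2 to the set $Y_{r}^{j}$ and the list $(K_{r}^{j})_{K\in \mathcal{K}_{j}}$. Let $(s,L)$ be the resulting report. We put
\begin{equation*}
Y_{r}^{j+1}:=Y_{r}^{j}\setminus L\qquad \text{and}\qquad T_{r}^{j+1}:=(T_{r}^{j})^{\circ },\quad T\in \T.
\end{equation*}
By (\ref{indep}), $|Y_{r}^{j+1}|\leq n_{j+1}$. This completes the induction.

\medskip
\noindent \textit{The strings.} The dictionary $D$ lists $\mathcal{K}_{0},\ldots ,\mathcal{K}_{J-1}$. Each entry is an original menu from $\T$, even though its role at level $j$ differs from one ranking to another. It therefore takes $\lceil \log |\T|\rceil$ bits, plus one bit to mark the end of a level. By (\ref{size}), the number of entries is at most
\begin{equation*}
\sum_{j}\frac{28n_{j}}{\delta _{j}}\leq \frac{112n}{\delta }\sum_{j}2^{-j/2}<\frac{400n}{\delta }.
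\end{equation*}
The code $c(r)$ is the sequence of the $J$ reports of $r$. By (\ref{length}) and (\ref{size}), its length is at most
\begin{equation*}
\sum_{j}2n_{j}\log \frac{58}{\delta _{j}}\leq 2n\sum_{j}2^{-j}\Big(\log \frac{232}{\delta }+\frac{j}{2}\Big)\leq 4n\log \frac{232}{\delta }+2n.
\end{equation*}
Both strings have the required lengths.

\medskip
\noindent \textit{Decoding.} Suppose the decoder knows $Y_{r}^{j}$ and can compute $T_{r}^{j}$ for every $T\in \T$, as is the case for $j=0$. From $D$ it obtains the list $(K_{r}^{j})_{K\in \mathcal{K}_{j}}$. From the report at level $j$ and Lemma \ref{scores}, it then obtains $L$ and the sets $P(y)$. So it knows $Y_{r}^{j+1}$, and can compute every $T_{r}^{j+1}$ as well as the lifts at level $j$.

Given $T$, the decoder finds the least $j^{\ast }$ with $|T_{r}^{j^{\ast }}|\leq 1$. This exists because $n_{J}=1$. If $T_{r}^{j^{\ast }}$ is empty, the decoder returns the first element of $T$. Otherwise it takes the unique element of $T_{r}^{j^{\ast }}$, lifts it successively to $T_{r}^{j^{\ast }-1},\ldots ,T_{r}^{0}$, and returns the result. This defines $\Gamma$, without reference to $\mu$.

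\medskip
\noindent \textit{The error.} Fix $T\in \T$. Say that $r$ \textit{fails at level} $j<J$ if $|T_{r}^{j}|\geq 2$ and $T_{r}^{j}$ is not covered by the list $(K_{r}^{j})_{K\in \mathcal{K}_{j}}$. If $r$ fails at no level, repeated use of Lemma \ref{lift} shows that $T_{r}^{j^{\ast }}$ is nonempty and that the decoder returns $\tp_{r}(T)$.

Suppose that $r$ fails at level $j$, and let $v:=(r,\tp_{r}(T_{r}^{j}))$. Then $u_{v}(T)\geq 1$. For each $K\in \mathcal{K}_{j}$, either $u_{v}(K)=0$, or else $K_{r}^{j}$ has the same top as $T_{r}^{j}$ and a strictly lower second element. In both cases $u_{v}(K)<u_{v}(T)$. Thus $v$ prefers $T$ to $\mathcal{K}_{j}$. Distinct rankings give distinct voters, so the rankings that fail at level $j$ have $\mu$-probability at most $\delta _{j}$. Summing over $j$ completes the proof of Theorem \ref{compression}. \qed

\section{The Size of an Optimal Sketch}

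\subsection{Main Theorems}

Our upper bound holds for any set of questions and any accuracy.

\begin{theorem}\label{upper}
For every nonempty set $\Q$ of questions and every $\eps\in (0,1)$,
\begin{equation*}
\beta (\Q,\eps)=O\Big(\frac{n\log (2|\Q|)}{\eps^{2}}\Big).
\end{equation*}
\end{theorem}

For the sets of questions of main interest, this cannot be improved.

\begin{theorem}\label{tight}
Let $2\leq k\leq n$ and $n^{-1/2}\leq \eps\leq 1/600$. If $k=2$, assume also that $\eps\geq n^{-1/3}$. Then $\beta (\Q_{k},\eps)$ and $\beta (\Q_{k}^{\ast },\eps)$ are both
\begin{equation*}
\Theta \Big(\frac{nk\log (en/k)}{\eps^{2}}\Big).
\end{equation*}
In particular, the optimal size of a sketch for all menus is $\Theta (n^{2}/\eps^{2})$, both in total variation and in the $\ell _{\infty }$ norm.
\end{theorem}

As $|\Q_{k}|\leq 2^{k}(en/k)^{k}$, the upper bound in Theorem \ref{tight} is a special case of Theorem \ref{upper}, and it needs no restriction on $\eps$. For $k\geq 4$, the lower bound is essentially that of \cite{LMTU} and \cite{CGKPTT}. We give a direct proof in Section 4.3 which also covers $k=2$ and $k=3$.

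\subsection{The Upper Bound}

We could apply Theorem \ref{compression} with $\delta =\eps/2$ and store the codes of a sample of rankings. This would prove Theorem \ref{upper} up to a factor $\log (2/\eps)$. To avoid that factor, we store many coarse codes and few fine ones, as in multilevel Monte Carlo estimation \cite{Giles}.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\T$ be the family of menus that occur in $\Q$, so that $|\T|\leq |\Q|$. Let $\Lambda$ be the least integer with $4^{-\Lambda }\leq \eps/2$, and note that $4^{-\Lambda }>\eps/8$. Given $\mu$, apply Theorem \ref{compression} with $\delta =4^{-\ell }$ for each $\ell =0,\ldots ,\Lambda$. This yields $\Gamma _{\ell }$, $D_{\ell }$ and $c_{\ell }$. For $q=(T,A)\in \Q$, let $f_{q,\ell }(r)$ be the indicator of the event that $\Gamma _{\ell }(D_{\ell },c_{\ell }(r),T)\in A$. Put $f_{q,-1}:=0$ and $\xi _{q,\ell }:=f_{q,\ell }-f_{q,\ell -1}$. With expectations taken under $\mu$, we have
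\begin{equation}
\Big|\sum_{\ell =0}^{\Lambda }\E\xi _{q,\ell }-\mu _{T}(A)\Big|=|\E f_{q,\Lambda }-\mu _{T}(A)|\leq \eps/2.  \label{bias}
\end{equation}
Moreover, $|\xi _{q,\ell }|\leq 1$. For $\ell \geq 1$, the variable $\xi _{q,\ell }$ vanishes unless one of the two decoders involved errs on $T$. Hence $\E\xi _{q,\ell }^{2}\leq 5\cdot 4^{-\ell }$, and this is also true for $\ell =0$.

Now put
\begin{equation*}
t_{\ell }:=2^{-\ell /2}\eps/8\qquad \text{and}\qquad m_{\ell }:=\lceil 768\cdot 2^{-\ell }\eps^{-2}\ln (4|\Q|)\rceil .
\end{equation*}
The quantity being rounded is at least $1$, because $2^{\ell }<(8/\eps)^{1/2}$. Also, $t_{\ell }\leq \eps/8<4^{-\ell }$. Draw $m_{\ell }$ rankings independently from $\mu$, and let $\bar{\xi}_{q,\ell }$ be the average of $\xi _{q,\ell }$ over them. By Bernstein's inequality,
\begin{equation*}
\Pr \big[|\bar{\xi}_{q,\ell }-\E\xi _{q,\ell }|>t_{\ell }\big]\leq 2\exp \Big(-\frac{m_{\ell }t_{\ell }^{2}}{10\cdot 4^{-\ell }+4t_{\ell }/3}\Big)\leq 2\exp \Big(-\frac{m_{\ell }t_{\ell }^{2}}{12\cdot 4^{-\ell }}\Big)\leq \frac{1}{2|\Q|}.
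\end{equation*}
For each $\ell$, we may thus fix a sample for which $|\bar{\xi}_{q,\ell }-\E\xi _{q,\ell }|\leq t_{\ell }$ holds for all $q\in \Q$.

The sketch consists of the dictionaries $D_{0},\ldots ,D_{\Lambda }$ and, for each ranking $r$ in the $\ell$th sample, the code $c_{\ell }(r)$ and (if $\ell \geq 1$) the code $c_{\ell -1}(r)$. Each string is padded to its maximum length. These data determine $\sum_{\ell }\bar{\xi}_{q,\ell }$, which we return as the answer to $q$. Since $\sum_{\ell }t_{\ell }<\eps/2$, (\ref{bias}) shows that the error is at most $\eps$. The number of bits is of order at most
\begin{equation*}
\sum_{\ell =0}^{\Lambda }4^{\ell }n\log (2|\Q|)+\sum_{\ell =0}^{\Lambda }m_{\ell }\,n(\ell +1).
\end{equation*}
The first sum is $O(n\eps^{-1}\log (2|\Q|))$. The second is $O(n\eps^{-2}\log (2|\Q|))$, as $\sum_{\ell }(\ell +1)2^{-\ell }$ converges.
\end{proof}

\subsection{The Lower Bound}

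As in \cite{LMTU} and \cite{CGKPTT}, we let half of the alternatives carry information, and use the other half to select groups of individuals. We need a standard fact about random vectors.

\begin{lemma}\label{vectors}
For every integer $h\geq 1$, there are $v_{1},\ldots ,v_{10h}\in \{0,1\}^{h}$ such that, for every $d\in \{-1,0,1\}^{h}$,
\begin{equation*}
\frac{1}{10h}\sum_{i=1}^{10h}|\langle d,v_{i}\rangle |\geq \frac{\sqrt{\Vert d\Vert _{1}}}{32}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $d\neq 0$ and put $m:=\Vert d\Vert _{1}$. For a uniformly random $v$, the integer $\langle d,v\rangle$ is a translate of a binomial variable with parameters $m$ and $1/2$. It thus takes each value with probability at most $\min \{1/2,m^{-1/2}\}$. The interval $(-\sqrt{m}/8,\sqrt{m}/8)$ contains one integer if $m\leq 64$, and at most $3\sqrt{m}/8$ integers otherwise. So $|\langle d,v\rangle |\geq \sqrt{m}/8$ with probability at least $1/2$. By Hoeffding's inequality, the probability that fewer than a quarter of $10h$ independent vectors have this property is at most $e^{-10h/8}<3^{-h}$. A union bound over $d$ finishes the proof.
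\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
It remains to bound $\beta (\Q_{k}^{\ast },\eps)$ from below. The hypotheses imply that $n\geq 600^{2}$. Put $h:=\lfloor (600\eps)^{-2}\rfloor \geq 1$, and take $v_{1},\ldots ,v_{10h}$ from Lemma \ref{vectors}. Split $X$ into a set $X_{0}$ of $\lfloor n/2\rfloor$ alternatives and its complement $Z$. We write $[g]$ for $\{1,\ldots ,g\}$, and $\mathbf{1}_{G}\otimes v$ for the $g\times h$ matrix whose rows indexed by $G$ equal $v$ and whose other rows are zero.

We claim that there are an integer $g=\Omega (k\log (en/k))$ and matrices $p_{z}\in \{0,1\}^{g\times h}$, $z\in Z$, with the following property:
\begin{quote}
$(\ast )$ For every $G\subseteq [g]$ and $i\in [10h]$, there is an $S\subseteq Z$ with $1\leq |S|\leq k-1$ such that the entrywise product of the $p_{z}$, $z\in S$, is $\mathbf{1}_{G}\otimes v_{i}$.
\end{quote}
If $k=2$, let $g:=\lfloor \frac{1}{4}\log n\rfloor$, and use one alternative for each pair $(G,i)$. This is possible because $2^{g}\cdot 10h\leq n^{1/4}n^{2/3}/36000<n/2$.

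If $k\geq 3$, put
\begin{equation*}
k^{\prime }:=\min \{k-2,\lfloor n/8\rfloor \},\qquad t:=\lfloor \log (n/4k^{\prime })\rfloor ,\qquad g:=k^{\prime }t.
\end{equation*}
Then $k^{\prime }\geq k/9$ and $t\geq \max \{1,\log (n/k)-3\}$, so $g$ has the required order. Partition $[g]$ into $k^{\prime }$ blocks of size $t$. For each block and each subset $H$ of that block, use one alternative whose matrix has zeros in the rows indexed by $H$ and ones elsewhere. For each $i$, use one more alternative with matrix $\mathbf{1}_{[g]}\otimes v_{i}$. This takes $k^{\prime }2^{t}+10h\leq n/4+n/36000<n/2$ alternatives, and $(\ast )$ holds with $|S|=k^{\prime }+1$. In both cases, the unused elements of $Z$ receive arbitrary matrices.

By Hoeffding's inequality, a Hamming ball of radius $gh/4$ occupies at most an $e^{-gh/8}$ fraction of $\{0,1\}^{g\times h}$. A greedy choice therefore gives a set $\mathcal{W}$ of at least $e^{gh/8}$ such matrices, any two of which differ in at least $gh/4$ entries. To each family $w=(w_{x})_{x\in X_{0}}$ of members of $\mathcal{W}$ we associate a model $\mu ^{w}$. It draws $(a,b)$ uniformly from $[g]\times [h]$ and ranks $X$ in the following four tiers, from the top, with the fixed enumeration used within each tier:
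\begin{gather*}
\{z\in Z:p_{z}(a,b)=0\},\qquad \{x\in X_{0}:w_{x}(a,b)=1\}, \\
\{z\in Z:p_{z}(a,b)=1\},\qquad \{x\in X_{0}:w_{x}(a,b)=0\}.
\end{gather*}
Let $x\in X_{0}$, and let $S$ be as in $(\ast )$. Then $x$ is chosen from $S\cup \{x\}$ exactly when $w_{x}(a,b)=1$ and $p_{z}(a,b)=1$ for all $z\in S$. Writing $w_{x}(a)$ for row $a$ of $w_{x}$, we get
\begin{equation}
\mu _{S\cup \{x\}}^{w}(\{x\})=\frac{1}{gh}\sum_{a\in G}\langle w_{x}(a),v_{i}\rangle .  \label{prob}
\end{equation}

Now let $w\neq w^{\prime }$. Pick $x$ with $w_{x}\neq w_{x}^{\prime }$, and put $d_{a}:=w_{x}(a)-w_{x}^{\prime }(a)$. Since $\Vert d_{a}\Vert _{1}\leq h$,
\begin{equation*}
\sum_{a}\sqrt{\Vert d_{a}\Vert _{1}}\geq \frac{1}{\sqrt{h}}\sum_{a}\Vert d_{a}\Vert _{1}\geq \frac{g\sqrt{h}}{4}.
\end{equation*}
By Lemma \ref{vectors}, some $i$ satisfies $\sum_{a}|\langle d_{a},v_{i}\rangle |\geq g\sqrt{h}/128$. Let $G$ index the positive terms $\langle d_{a},v_{i}\rangle$ or the negative ones, whichever contribute more. By (\ref{prob}), the answers of $\mu ^{w}$ and $\mu ^{w^{\prime }}$ to some question in $\Q_{k}^{\ast }$ differ by at least $1/(256\sqrt{h})>2\eps$. These two models must therefore have different sketches. It follows that
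\begin{equation*}
\beta (\Q_{k}^{\ast },\eps)\geq \lfloor n/2\rfloor \log |\mathcal{W}|=\Omega (ngh)=\Omega \big(nk\log (en/k)/\eps^{2}\big). \qedhere
\end{equation*}
\end{proof}

\subsection{On the Cost of Decoding}

The sketch for $\Q_{k}$ can be queried in time polynomial in $n$ and $1/\eps$. Index the menus by size and then lexicographically, so that a menu can be recovered from its index in polynomial time. By Lemma \ref{scores}, recovering the choices from the scores amounts to assigning each $S_{i}$ to one of its elements with prescribed multiplicities, which is a bipartite matching problem. The remaining operations are unions, differences and averages. We make no such claim about \textit{constructing} the sketch, since the elections in Section 3.3 may have exponentially many candidates.

\section{On Binary Choices and Majority Tournaments}

Binary menus are the only ones observed in many applications; see \cite{ACKPT}. The vectors $(\mu _{\{x,y\}}(\{x\}))_{x\neq y}$, as $\mu$ ranges over all random utility models, form the \textit{linear ordering polytope}. For fixed $\eps$, sampling describes a point of this polytope by $O(\log n)$ rankings, that is, by $O(n\log ^{2}n)$ bits. By Theorem \ref{upper}, a whole population costs only a constant factor more than one individual. Indeed, a sketch for $\Q_{2}^{\ast }$ is the same thing as a covering of the polytope by $\ell _{\infty }$ balls, so Theorem \ref{tight} gives:

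\begin{corollary}
For $n^{-1/3}\leq \eps\leq 1/600$, the least number of $\ell _{\infty }$ balls of radius $\eps$ needed to cover the linear ordering polytope on $n$ alternatives is $2^{\Theta (n\log n/\eps^{2})}$.
\end{corollary}

Say that a tournament on $X$ has \textit{margin $\eps$} if there is a model $\mu$ such that $\mu _{\{x,y\}}(\{x\})>\frac{1}{2}+\eps$ for every arc $(x,y)$. No bound is placed on the number of rankings in the support of $\mu$.

\begin{corollary}
For every $\eps\in (0,1/2)$, there are at most $n^{O(n/\eps^{2})}$ tournaments on $X$ with margin $\eps$.
\end{corollary}

\begin{proof}
Such a tournament is determined by an $\eps$-sketch for $\Q_{2}^{\ast }$ of a model that realizes it, since $(x,y)$ is an arc exactly when the estimate of $\mu _{\{x,y\}}(\{x\})$ exceeds $1/2$. Now apply Theorem \ref{upper}.
\end{proof}

For fixed $\eps$, this is optimal up to the constant in the exponent, as all $n!$ transitive tournaments have margin $\eps$.

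\section{Future Research}

Three questions seem natural. The first is whether a sketch of $O(n^{2})$ bits for all menus can be computed in polynomial time, at fixed accuracy, from a list of rankings. Our construction would require a way of finding menus on which a tentative dictionary performs badly, and we do not know how to find them efficiently.

The second concerns very small errors. Theorem \ref{upper} holds for all $\eps$, but it cannot remain tight as $\eps\rightarrow 0$ with $n$ fixed, because the choice probabilities lie in a space of finite dimension. We have not determined the order of $\beta (\Q_{n},\eps)$ for $\eps$ below $n^{-1/2}$.

Finally, our encoder sees whole rankings. An observer who can only offer menus and record choices has much less information. Menus of size of order $\sqrt{n}$ are necessary and sufficient to determine a model to constant accuracy \cite{CGKPT}, but we do not know whether polynomially many adaptively chosen menus suffice.

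\end{document}
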